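\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Mutually orthogonal Latin squares of orders\\ 35, 48, 63 and 96 by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Janiszczak and Staszewski proved the bounds $N(35)\ge 6$, $N(48)\ge 10$, $N(63)\ge 8$ and
$N(96)\ge 8$ for the number of mutually orthogonal Latin squares by exhibiting four permutation
codes, which are checked by computer. We prove all four bounds without a computer.
Each is obtained from a difference matrix given by a formula and a small table. Symmetry reduces
the verification to four tables of $20$, $144$, $56$ and $48$ differences, all of which are printed.
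Only arithmetic in fields with at most seven elements is needed.
\end{abstract}

\section{Introduction}
\label{sect:intro}

A Latin square of order $n$ is an $n\times n$ array over $n$ symbols with no repetition in any row or
column. Two such squares are orthogonal if the $n^2$ pairs of symbols in corresponding cells are
distinct. We write $N(n)$ for the maximum number of mutually orthogonal Latin squares (MOLS) of
order $n$. Finite fields give $N(n)=n-1$ for prime powers. For small orders that are not prime powers,
most of the best lower bounds rest on individual examples, see \cite{Handbook}.

In 2018 Janiszczak and Staszewski \cite{JS} showed that
\[
N(35)\ge 6,\qquad N(48)\ge 10,\qquad N(63)\ge 8,\qquad N(96)\ge 8 .
\]
They give generators of four isometry groups together with orbit representatives. The orbits form codes
of $210$, $480$, $504$ and $768$ permutations, and the required distances between these are left to
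a machine. Janiszczak later observed that the example of order $35$ can be written as a difference matrix
\cite[Example~5]{MVA}. The bound for $n=96$ was raised to $10$ by Abel, Janiszczak and Staszewski
\cite{AJS} and to $11$ by Rosin \cite{Rosin}, again with examples checked by computer.

Our aim is a proof of the four bounds in which the whole verification is on the page.
We use difference matrices with two kinds of symmetry. Symmetries that move the rows reduce the number
of pairs of rows to be examined. Symmetries that fix the rows reduce the number of differences to be
examined for each pair. Both devices are standard: for row shifts and multipliers see \cite{Handbook},
and for generating columns by linear maps see Abel and Cheng \cite{AbelCheng} and the
general account in \cite{Rosin}. The work lies in finding matrices and coordinates that leave very little to check.

For $n=35$ we construct a matrix whose symmetries are transitive on the pairs of rows.
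For $n=63$ we twist the product of groups of orders $7$ and $9$ by a character of order three,
so that a pair of rows is tested by seven residues modulo $7$.
The orders $48$ and $96$ share one ternary array with a closed formula, and a pair of rows is tested by
twelve values. The matrices for $35$ and $96$ were constructed for this note. Those for $48$ and $63$ come from
analysing the codes in \cite{JS}, but no result of that paper is assumed.

Section~\ref{sect:diff} contains three elementary propositions, and section~\ref{sect:constr} the four
constructions. In section~\ref{sect:remarks} we compare them with earlier ones.

\section{Difference matrices and orbits}
\label{sect:diff}

Let $G$ be an abelian group of order $n$ and let $D=(D(i,k))$ be a matrix over $G$ with $n$ columns.
We call a pair of rows $i\ne j$ \emph{good} if the $n$ differences $D(i,k)-D(j,k)$ are distinct.
If every pair is good, $D$ is a \emph{difference matrix}. A column is regarded as a function on the
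set of rows. When a pair $i,j$ is fixed, $\Delta f$ stands for $f(i)-f(j)$.

\begin{proposition}
\label{prop:mols}
If there is a difference matrix over $G$ with $m+1$ rows, then $N(n)\ge m$.
\end{proposition}

\begin{proof}
Number the rows $0,\dots,m$ and put $A_i(k,z):=D(i,k)-D(0,k)+z$ for $1\le i\le m$ and $z\in G$.
The square $A_i$ is Latin because the pair $i,0$ is good. For $i\ne j$ the symbols $A_i(k,z)$ and $A_j(k,z)$
determine $D(i,k)-D(j,k)$, hence $k$, and hence $z$.
\end{proof}

A \emph{symmetry} of $D$ consists of permutations $i\mapsto i'$ of the rows and $k\mapsto k'$ of the columns such that
\[
D(i',k')=\theta(D(i,k))+a_i+b_k
\]
for an automorphism $\theta$ of $G$ and suitable $a_i,b_k\in G$.

\begin{proposition}
\label{prop:sym}
A symmetry maps good pairs to good pairs.
\end{proposition}

\begin{proof}
We have $D(i',k')-D(j',k')=\theta\bigl(D(i,k)-D(j,k)\bigr)+a_i-a_j$.
\end{proof}

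Now let $G=A\times V$ and let $W$ be a finite abelian group. Suppose that we are given a homomorphism
$\chi:W\to\operatorname{Aut}(A)$ and, for each row $i$, a homomorphism $L_i:W\to V$.
A \emph{base column} $i\mapsto(u(i),v(i))$ \emph{generates} the $|W|$ columns
\[
i\longmapsto\bigl(\chi(w)u(i),\ v(i)+L_i(w)\bigr),\qquad w\in W .
\]

\begin{proposition}
\label{prop:orbit}
Let $D$ be generated by $n/|W|$ base columns, and fix a pair of rows for which $\Delta L$ is injective.
Let $F$ be a function on $G$ such that
\begin{equation}
\label{eq:inv}
F\bigl(\chi(w)a,\ z+\Delta L(w)\bigr)=F(a,z)\qquad\text{for all }(a,z)\in G,\ w\in W .
\end{equation}
If the values $F(\Delta u,\Delta v)$ of the base columns are distinct, then the pair is good.
\end{proposition}

\begin{proof}
The difference in a column is $(\chi(w)\Delta u,\ \Delta v+\Delta L(w))$. Its image under $F$ identifies the
base column. Its second component then identifies $w$.
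\end{proof}

\section{Constructions}
\label{sect:constr}

\subsection*{Order 35}

The bound preceding \cite{JS} was $N(35)\ge5$, due to Wojtas \cite{Wojtas}.
Let $G:=\F_5\times\F_7$ and index the rows by $\F_7$. We define five columns $c=(u,v)$ by the left half
of the following table and the rules
\[
c(0)=(0,0),\qquad u(-i)=-u(i),\qquad v(-i)=v(i).
\]
\[
\begin{array}{c|ccc|ccc|c}
 &c(1)&c(2)&c(4)&c(1)-c(0)&c(2)-c(1)&c(3)-c(2)&c(4)-c(3)\\ \hline
c_1&(3,3)&(3,6)&(3,5)&(3,3)&(0,3)&(4,6)&(1,0)\\
c_2&(4,2)&(4,4)&(4,1)&(4,2)&(0,2)&(2,4)&(3,0)\\
c_3&(0,1)&(1,6)&(2,4)&(0,1)&(1,5)&(2,5)&(4,0)\\
c_4&(1,3)&(2,2)&(0,4)&(1,3)&(1,6)&(3,2)&(0,0)\\
c_5&(2,1)&(0,2)&(1,5)&(2,1)&(3,1)&(4,3)&(2,0)
\end{array}
\]
The columns of $D$ are the $35$ cyclic shifts $i\mapsto c_k(i+t)$, $t\in\F_7$.

Replacing $(u(i),v(i))$ by $(u(2i),4v(2i))$ fixes $c_1$ and $c_2$ and permutes $c_3,c_4,c_5$ cyclically.
So both $i\mapsto i+1$ and $i\mapsto 2i$ belong to symmetries of $D$. Since
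$\F_7^*=\{\pm1,\pm2,\pm4\}$, they generate a group that is transitive on unordered pairs of rows.
By proposition~\ref{prop:sym} it suffices to treat the pair $1,0$, whose differences are the
elements $c_k(t+1)-c_k(t)$.

The table lists these for $t=0,1,2,3$. For $t=3$ we get every $(a,0)$. For $t=0,1,2$ each first
coordinate occurs three times, with one second coordinate from each of the sets $\{1,6\}$, $\{2,5\}$, $\{3,4\}$.
As $u$ is odd and $v$ is even, $t=6,5,4$ give the same fifteen elements with the second coordinate negated.
Thus every element of $G$ occurs, and proposition~\ref{prop:mols} yields

\begin{theorem}
$N(35)\ge6$.
\end{theorem}

\subsection*{Order 48}

Here the earlier bound was $N(48)\ge8$, due to Abel and Cavenagh \cite{AC}.
Let $\F_4=\{0,1,\omega,\omega^2\}$, put $\bar z:=z^2$, and let $T(z):=z+\bar z\in\F_2$ be the trace.
We write $[z]$ for $T(z)$ read as an integer, so that $[0]=[1]=0$ and $[\omega]=[\omega^2]=1$.
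In tables the elements of $\F_4$ appear as $0,1,2,3$ in the above order. Addition is then binary addition
without carry, and multiplication by $\omega$ is the cycle $(1\,2\,3)$.

For row labels $(x,r)$ and column labels $(y,c)$ in $\Z_3\times\F_4$ put
\begin{equation}
\label{eq:h}
h:=xy+[\omega^y r+\omega^x c]\ \in\Z_3 .
\end{equation}
Let $G:=\Z_3\times\F_4^2$, and take the eleven rows $(x,r)\ne(0,0)$. The base column $(y,c)$ has the entry
\[
(h,v),\qquad v:=\omega^y\,e(x,\omega^y r;c),
\]
in row $(x,r)$. Here $e(x,r;c)\in\F_4^2$ is given by the next table, in which $\alpha\beta$ means $(\alpha,\beta)$.
\[
\begin{array}{c|ccc|cccc|cccc}
x&\multicolumn{3}{c|}{0}&\multicolumn{4}{c|}{1}&\multicolumn{4}{c}{-1}\\
r&1&2&3&0&1&2&3&0&1&2&3\\ \hline
c=0&10&01&01&00&31&20&20&00&21&30&30\\
c=1&10&23&32&02&00&03&32&03&00&23&02\\
c=2&00&01&32&03&12&33&10&01&31&00&13\\
c=3&00&23&01&01&21&12&00&02&13&10&22
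\end{array}
\]
The twelve base columns generate the $48$ columns $(y,c,s)$ of $D$ with $W:=\F_4$, trivial $\chi$ and
\[
L_{x,r}(s):=(\omega^{-x}s,\ \omega^x s+r\bar s).
\]

The matrix has the two symmetries
\begin{align*}
(x,r)&\mapsto(x,\omega^{-1}r), & (y,c,s)&\mapsto(y+1,c,\omega s),\\
(x,r)&\mapsto(-x,\bar r), & (y,c,s)&\mapsto(-y,\bar c,\bar s).
\end{align*}
The first adds $x$ to $h$ and multiplies the $\F_4^2$-component by $\omega$. The second fixes $h$ and conjugates that
component, because the table satisfies $e(-x,\bar r;\bar c)=\overline{e(x,r;c)}$.

Consider two rows $(x,r)$ and $(x',r')$, and put $d:=r+r'$ and $\eta:=\omega^{x+x'}$. From $1+\omega+\omega^2=0$
we obtain $\Delta L$, and beside it we define an additive map $\pi:\F_4^2\to\F_4$:
\[
\begin{array}{lll}
x=x':\quad&\Delta L(s)=(0,\ d\bar s),&\pi(\alpha,\beta):=\alpha,\\[2pt]
x\ne x':&\Delta L(s)=(\eta s,\ \bar\eta s+d\bar s),\qquad&\pi(\alpha,\beta):=\beta+\eta(\alpha+d\bar\alpha).
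\end{array}
\]
In both cases $\Delta L$ is injective and $\pi\circ\Delta L=0$. So $F(a,z):=(a,\pi(z))$ satisfies \eqref{eq:inv}.

By the second symmetry we may assume that $(x,x')$ is $(0,0)$, $(1,1)$, $(1,0)$ or $(1,-1)$, and in the last case
that $r\ne0$ unless $r=r'=0$. By the first we may multiply $r$ and $r'$ by a common nonzero factor.
This leaves the following $1+2+4+5$ pairs. Each word consists of three blocks, for $y=0,1,2$, and within
a block $c$ runs through $0,1,2,3$.
\[
\begin{array}{cc|c|c}
(x,r)&(x',r')&\Delta h&\pi(\Delta v)\\ \hline
(0,2)&(0,3)&0000\ \ 1122\ \ 2211&0132\ \ 2310\ \ 3201\\ \hline
(1,1)&(1,0)&0000\ \ 1221\ \ 1221&3012\ \ 3012\ \ 1230\\
(1,2)&(1,3)&0000\ \ 1221\ \ 2112&0321\ \ 2103\ \ 3012\\ \hline
(1,0)&(0,1)&0102\ \ 0121\ \ 1202&0231\ \ 2031\ \ 3210\\
(1,1)&(0,1)&0102\ \ 1012\ \ 2120&2202\ \ 3110\ \ 1033\\
(1,2)&(0,1)&1020\ \ 1012\ \ 1202&3001\ \ 1222\ \ 0133\\
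(1,3)&(0,1)&1020\ \ 0121\ \ 2120&0310\ \ 1103\ \ 2232\\ \hline
(1,0)&(-1,0)&0012\ \ 2201\ \ 1120&0123\ \ 0231\ \ 0312\\
(1,1)&(-1,0)&0012\ \ 0122\ \ 2011&0332\ \ 1031\ \ 0221\\
(1,1)&(-1,1)&0012\ \ 2210\ \ 1102&1011\ \ 2303\ \ 3220\\
(1,2)&(-1,3)&0021\ \ 0122\ \ 0211&0111\ \ 2330\ \ 3202\\
(1,3)&(-1,2)&0021\ \ 1022\ \ 2011&0100\ \ 2321\ \ 3213
\end{array}
\]
For example, take the rows $(1,1)$, $(-1,0)$ and the base column $y=1$, $c=\omega$. Then $\Delta h=2+[1]-[1]=2$.
The relevant values of $e$ are $33$ and $01$, with sum $32$. Hence
$\Delta v=\omega(\omega^2,\omega)=(1,\omega^2)$, and $\eta=d=1$ gives $\pi(\Delta v)=\omega^2$.

In every line, the four positions with a given value of $\Delta h$ carry four different values of
$\pi(\Delta v)$. By propositions~\ref{prop:orbit} and~\ref{prop:sym} all pairs of the eleven rows are good, and we obtain

\begin{theorem}
$N(48)\ge10$.
\end{theorem}

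\subsection*{Order 63}

The direct product of MacNeish \cite{MacNeish} gives only $N(63)\ge6$. We twist it by means of the cube root of
unity $2\in\F_7$.

Let $G:=\F_7\times\F_3^2$ and index the rows by the nine vectors $p\in\F_3^2$. The linear map
$M(a,b):=(-a,-a-b)$ has order $6$ and determinant $1$. Its orbits are $O=(0,0)$, the two vectors
$Q_j:=M^j(0,1)$ and the six vectors $P_j:=M^j(1,0)$. We define $\varphi,v:\F_3^2\to\F_3^2$ and
$u,u_\infty:\F_3^2\to\F_7$ as follows, writing $ab$ for $(a,b)$.
\[
\begin{array}{c|c|cc|cccccc}
 &O&Q_0&Q_1&P_0&P_1&P_2&P_3&P_4&P_5\\ \hline
p&00&01&02&10&22&12&20&11&21\\
\varphi(p)&00&20&10&01&21&22&02&12&11\\ \hline
u(p)&0&3&1&1&1&5&0&5&2\\
v(p)&00&11&11&20&22&00&21&02&20\\ \hline
u_\infty(p)&0&0&0&6&5&3&6&5&3
\end{array}
\]
One reads off that
\begin{equation}
\label{eq:M}
\varphi(Mp)=M(\varphi(p)+p),\qquad u_\infty(Mp)=2u_\infty(p).
\end{equation}
The seven base columns are $c_\infty:=(u_\infty,0)$ and
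\[
c_j(p):=\bigl(2^{-j}u(M^jp),\ M^{-j}v(M^jp)\bigr),\qquad j\in\Z_6 .
\]
They generate the $63$ columns of $D$ with
\[
W:=\F_3^2,\qquad \chi(k,l)a:=2^k a,\qquad L_p(k,l):=k\varphi(p)+lp .
\]

Take any column, evaluate it at $Mp$ instead of $p$, and apply $(a,z)\mapsto(2^{-1}a,M^{-1}z)$.
By \eqref{eq:M} this turns the column $(j,k,l)$ into the column $(j+1,k,k+l)$, where $\infty+1=\infty$.
So $M$ belongs to a symmetry of $D$. The $36$ pairs of rows fall into eight orbits under $M$, of sizes
$2,1,6,6,6,6,6,3$, with the representatives $p,q$ listed below.

For each of them $\delta:=\det(p-q,\ \varphi(p)-\varphi(q))$ is nonzero, so $\Delta L$ is injective.
Put $\kappa(z):=\delta^{-1}\det(p-q,\ z)$. Then $\kappa(\Delta L(k,l))=k$, and therefore
\[
F(a,z):=2^{-\kappa(z)}a\ \in\F_7
\]
satisfies \eqref{eq:inv}. We have $F(\Delta c_\infty)=\Delta u_\infty$. Since $\det M=1$, we also have
$F(\Delta c_j)=2^{-j-\kappa_j}d_j$, where
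\[
d_j:=u(M^jp)-u(M^jq),\qquad
\kappa_j:=\delta^{-1}\det\bigl(M^jp-M^jq,\ v(M^jp)-v(M^jq)\bigr).
\]
In each word of the following table $j$ runs from $0$ to $5$.
\[
\begin{array}{cc|c|c|c|cc}
p&q&\delta&d_j&\kappa_j&F(\Delta c_j)&F(\Delta c_\infty)\\ \hline
Q_0&O&1&313131&212121&625431&0\\
Q_0&Q_1&1&252525&000000&264513&0\\
P_0&O&1&115052&000221&143052&6\\
P_0&Q_0&2&502621&010121&504321&6\\
P_0&Q_1&2&054446&221202&054123&6\\
P_1&P_0&2&042546&111220&012345&6\\
P_2&P_0&2&460236&200010&130265&4\\
P_3&P_0&1&644133&112112&312465&0
\end{array}
\]
The seven values of $F$ in each line are distinct. So $D$ is a difference matrix with nine rows, which gives

\begin{theorem}
$N(63)\ge8$.
\end{theorem}

\subsection*{Order 96}

We return to the notation used for order $48$ and to the array $h$ of \eqref{eq:h}.
Let $G:=\Z_3\times V$ with $V:=\F_4\times\F_4\times\F_2$, and take the nine rows $(x,r)$ with $r\ne0$.
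Define $f,g:\F_4^*\times\F_4\to\F_4$ by
\[
\begin{array}{c|cccc}
f(a,b)&b=0&1&2&3\\ \hline
a=1&3&0&2&1\\
a=2&1&3&1&3\\
a=3&2&1&3&0
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
g(a,b)&b=0&1&2&3\\ \hline
a=1&0&0&3&3\\
a=2&2&2&2&2\\
a=3&2&3&2&3
\end{array}
\]
The columns of $D$ are labelled $(y,c,s,t)\in\Z_3\times\F_4\times\F_4\times\F_2$. The entry in row $(x,r)$ is
$(h,\alpha,\beta,\gamma)$, where
\begin{align*}
\alpha&:=\omega^{-x}\,\bar r\,\bigl(f(\omega^yr,\omega^xc)+\bar rs+\omega t\bigr),\\
\beta&:=\omega^{x}\,\bar r\,\bigl(g(\omega^yr,\omega^xc)+\bar rs+\omega^2t\bigr),\\
\gamma&:=T(\omega^xc+\bar rs).
\end{align*}
Thus $D$ is generated by the twelve base columns with $s=t=0$. Here $W=\F_4\times\F_2$, the map $\chi$ is trivial, and
$L_{x,r}$ consists of the terms in $s$ and $t$.

The matrix has the two symmetries
\begin{align*}
(x,r)&\mapsto(x,\omega^{-1}r), & (y,c,s,t)&\mapsto(y+1,c,\omega^{-1}s,t),\\
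(x,r)&\mapsto(x+1,r), & (y,c,s,t)&\mapsto(y,\omega^{-1}c,s,t).
\end{align*}
They change the entry to $(h+x,\omega\alpha,\omega\beta,\gamma)$ and to
$(h+y,\omega^{-1}\alpha,\omega\beta,\gamma)$ respectively. If the row $(x,\omega^z)$ is identified with
$(x,z)\in\Z_3^2$, they generate all translations. Moving the midpoint of a pair of rows to the origin leaves
four pairs. For each of them we give $\Delta L$ and an additive map $\pi=(\pi_1,\pi_2):V\to\F_2^2$.
\[
\begin{array}{c|cc|c|c|c}
 &(x,r)&(x',r')&\Delta L(s,t)&\pi_1&\pi_2\\ \hline
\mathrm{I}&(0,2)&(0,3)&(s+\omega t,\ s+\omega^2t,\ T(s))&T(\alpha+\beta)&\gamma+T(\omega^2\alpha+\omega\beta)\\
\mathrm{II}&(1,1)&(-1,1)&(s+\omega t,\ s+\omega^2t,\ 0)&T(\alpha+\beta)&\gamma\\
\mathrm{III}&(1,2)&(-1,3)&(\omega t,\ s,\ T(s))&T(\omega^2\alpha)&\gamma+T(\beta)\\
\mathrm{IV}&(1,3)&(-1,2)&(s,\ \omega^2t,\ T(s))&T(\omega\beta)&\gamma+T(\alpha)
\end{array}
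\]
Each $\Delta L$ is injective, and $T(t)=0$ gives $\pi\circ\Delta L=0$. So again $F(a,z):=(a,\pi(z))$
satisfies \eqref{eq:inv}.

On the base columns $\Delta\gamma$ is $0$ for the pair I and $T(c)$ for the other three. The remaining differences are
listed below in the same order as for $n=48$, with $\pi$ written as the digit $2\pi_1+\pi_2$.
All four words $\Delta h$ have already occurred in the table for that order.
\[
\begin{array}{c|c|c|c|c}
 &\Delta\alpha&\Delta\beta&\Delta h&\pi\\ \hline
\mathrm{I}&0022\ \ 0312\ \ 0132&2020\ \ 1203\ \ 3311&0000\ \ 1122\ \ 2211&3012\ \ 1010\ \ 2323\\
\mathrm{II}&3333\ \ 1230\ \ 2222&0312\ \ 2222\ \ 2130&0012\ \ 2210\ \ 1102&2031\ \ 2013\ \ 0213\\
\mathrm{III}&3223\ \ 1203\ \ 2103&0110\ \ 2130\ \ 2112&0021\ \ 0122\ \ 0211&2013\ \ 3003\ \ 1212\\
\mathrm{IV}&3030\ \ 1203\ \ 2031&2211\ \ 3333\ \ 1010&0021\ \ 1022\ \ 2011&3223\ \ 0110\ \ 3021
\end{array}
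\]
In each line the twelve pairs $(\Delta h,\pi)$ are distinct. Hence $D$ is a difference matrix with nine rows,
and we arrive at

\begin{theorem}
$N(96)\ge8$.
\end{theorem}

\section{Remarks on earlier constructions}
\label{sect:remarks}

As far as we know, the bounds for $35$, $48$ and $63$ are still the best available.
For $96$ we prove the bound of \cite{JS}, and not the stronger bounds of \cite{AJS,Rosin}.
Rosin's matrix for that order also has twelve base columns. It is specified by twelve linear maps and $144$ vectors
of $\F_2^5$, and has $66$ pairs of rows to be tested. Ours is specified by $24$ elements of $\F_4$ and needs four pairs.

The array \eqref{eq:h}, taken with all twelve rows, is a generalized Hadamard matrix of order $12$ over $\Z_3$.
The existence of such a matrix goes back to Seiden \cite{Seiden}, and \cite{Rosin} uses one in tabulated form.
The point of formula \eqref{eq:h} is that it displays the symmetries needed for both $48$ and $96$.

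The example of order $48$ is due to Janiszczak and Staszewski. We obtained the table of $e$ by rewriting their code
over $\F_4$, so our contribution in this case is the description and the short verification.
For order $63$ the symmetries and the values of $u$ were suggested by their code. We then found $v$ by solving the
resulting conditions over $\F_3$. If $(a,b)$ is identified with $a+b\iota\in\F_9$, where $\iota^2=-1$,
then $\varphi(p)=\iota p^5$. The maps $L_p$ are therefore the multiplications in Dickson's nearfield of order $9$.

For $35$ and $96$ we prescribed the symmetries and solved the remaining conditions by hand.
We have not determined whether the resulting squares are equivalent to known ones.

\end{document}
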